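# Backaction of Fermi Polarons on the Medium: Exact Spectral Moments and a Thermodynamic Bound across Spatial Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity in a Fermi sea leaves a trace in the single-particle spectrum of the sea itself. $T$-matrix calculations have suggested that this trace can be used to follow the crossover from polarons to molecules. We derive exact relations for it, valid to first order in the impurity concentration at any coupling, temperature, mass ratio and dimension. The second moment of the medium photoemission spectrum is fixed by Tan's contact at every momentum, and the next two moments are free of final-state interactions. Our central result is an upper bound on the centroid of the backaction weight in terms of the impurity free energy and its first two coupling derivatives. At zero temperature the bound is the sum of the Fermi and polaron energies. For equal masses it forces the centroid below the medium band when $(p_{\rm F}a)^{-1}>2/\pi$ in three dimensions and when $p_{\rm F}a_{\rm 2D}<1$ in two. We also bound the spread around the molecular line by the static momentum distribution. In one dimension we obtain the moments in closed form and show that a narrow molecular peak emerges at strong attraction.

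## I. Introduction

A particle moving through a many-body system carries a cloud of excitations with it and becomes a polaron [1]. Ultracold Fermi gases realize this situation with a tunable interaction [2,3]. A weakly attracted impurity forms a Fermi polaron, whereas a strongly attracted one binds a medium atom into a molecule [4–6]. At nonzero temperature and impurity concentration, the change between the two is observed as a smooth crossover [7].

Most studies of this problem concern the spectrum of the impurity, for which increasingly refined methods are available [8,9]. Tajima *et al.* [10] examined the spectrum of the medium instead. Within the extended $T$-matrix approach (ETMA), they found that a side peak appears below the medium band at strong attraction. They attributed it to molecules and proposed the medium spectral function as a probe of the crossover. Other calculations of majority spectra also rest on ladder approximations [11–13], which have no small parameter in the crossover region.

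The known exact results address other aspects of the spectrum. Tan's contact [14–16] fixes the radio-frequency tail and the behavior at large momentum [17–19]. Moment methods have a long history for the Hubbard model [20] and for nucleon removal [21], and contacts have been used to model nuclear spectral functions [22]. To our knowledge, no exact relation has been given that locates the impurity-induced weight at momenta inside the Fermi sea.

In this work, we provide such relations. They follow from a simple consequence of the Pauli principle: once the atom touching the impurity has been removed, no other atom touches it. From this we derive three sum rules and the thermodynamic bound of Eq. (11). These hold for every finite lattice regularization, with no approximation. The zero-range and thermodynamic limits are then taken as is usual for contact relations [16]. The Bose polaron part of Ref. [10] is not considered here.

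The paper proceeds as follows. Sections II A–II C contain the sum rules, the bound, and estimates of the side-peak weight. Section II D applies them in three, two and one dimensions (3D, 2D and 1D). Section III gives a summary and an outlook. We set $\hbar=k_{\rm B}=1$ and $\beta=1/T$.

## II. Fermi Polarons

### A. Moment Approach to the Medium Spectral Function

We place the medium ($\uparrow$) and one impurity ($\downarrow$) on a periodic $d$-dimensional lattice with $N_s$ sites, spacing $\ell$ and volume $V=N_s\ell^d$. The Hamiltonian is

$$
H=H_0+UD,\qquad H_0=\sum_{\mathbf p}\epsilon_{\mathbf p}c^\dagger_{\mathbf p}c_{\mathbf p}+\epsilon^{\downarrow}_{\mathbf P},\qquad D=c^\dagger_{\mathbf X}c_{\mathbf X}.
\tag{1}
$$

Here $\mathbf X$ and $\mathbf P$ are the position and momentum of the impurity, and $c_{\mathbf X}$ annihilates a medium atom on the impurity site. Both dispersions are even and nonnegative, and they tend to $p^2/2m_\sigma$ as $\ell\to0$. The coupling $g=U\ell^d\neq0$ is related to the scattering length by [16]

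$$
\frac1g=\frac{m_{\rm r}}{2\pi a}+{\rm const}\quad(\text{3D}),\qquad
\frac1g=-\frac{m_{\rm r}}{\pi}\ln a_{\rm 2D}+{\rm const}\quad(\text{2D}),
\tag{2}
$$

where $m_{\rm r}$ is the reduced mass and the constants depend on the cutoff. In both cases $U<0$ for small $\ell$.

The medium has chemical potential $\mu$. An eigenstate $|i\rangle$ with energy $E_i$ and $N_i$ medium atoms has the weight $w_i=e^{-\beta\mathcal E_i}/Z$, where $\mathcal E_i=E_i-\mu N_i$. The impurity free energy is $F=-T\ln(Z/Z_0)$, with $Z_0$ the partition function at $U=0$ [23].

Momentum-resolved photoemission [24] measures the occupied part of the medium spectral function,

$$
A^<(\mathbf p,\omega)=f(\omega)A_\uparrow(\mathbf p,\omega)=\sum_{i,j}w_i\,|\langle j|c_{\mathbf p}|i\rangle|^2\,\delta(\omega-E_i+E_j),
\tag{3}
$$

where $f$ is the Fermi function. We measure $\omega$ from the bottom of the medium band, so it corresponds to $\omega+\mu_\uparrow$ in Ref. [10]. The moments about the bare dispersion are

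$$
M_k(\mathbf p)=\int d\omega\,(\omega-\epsilon_{\mathbf p})^kA^<(\mathbf p,\omega).
\tag{4}
$$

Without impurities they vanish for $k\ge1$. To first order in the impurity fugacity, the moments of a dilute mixture are therefore $N_\downarrow$ times those of Eq. (4). To the same order, $(\omega-\epsilon_{\mathbf p})^2A^<=-f\,{\rm Im}\,\Sigma_\uparrow/\pi$, so the moments with $k\geq2$ directly constrain the medium self-energy.

We start from the equation of motion

$$
[c_{\mathbf p},H]=\epsilon_{\mathbf p}c_{\mathbf p}+\frac{U}{\sqrt{N_s}}B_{\mathbf p},\qquad B_{\mathbf p}=e^{-i\mathbf p\cdot\mathbf X}c_{\mathbf X}.
\tag{5}
$$

Since $c_{\mathbf X}^2=0$, the operator $B_{\mathbf p}$ obeys

$$
B_{\mathbf p}^\dagger B_{\mathbf p}=D,\qquad DB_{\mathbf p}=0,\qquad HB_{\mathbf p}=H_0B_{\mathbf p}.
\tag{6}
$$

Matrix elements of Eq. (5) between eigenstates give

$$
(\omega-\epsilon_{\mathbf p})^2A^<(\mathbf p,\omega)=\frac{U^2}{N_s}\sum_{i,j}w_i|\langle j|B_{\mathbf p}|i\rangle|^2\delta(\omega-E_i+E_j).
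\tag{7}
$$

Integrating over $\omega$ and using $\langle D\rangle=\partial F/\partial U$, we obtain the first sum rule,

$$
M_2=\frac{U^2\langle D\rangle}{N_s}=-\frac1V\frac{\partial F}{\partial(1/g)}=\frac{C}{4m_{\rm r}^2V}.
\tag{8}
$$

The last equality is the adiabatic relation for the contact $C$ of one impurity. Notice that $M_2$ does not depend on $\mathbf p$. The medium line shape at any single momentum thus determines $C$ and, after integration over the coupling, $F$.

We call the normalized distribution $(\omega-\epsilon_{\mathbf p})^2A^</M_2$ the *backaction weight*. Its centroid is $\bar\omega_{\mathbf p}=\epsilon_{\mathbf p}+M_3/M_2$, and its variance is $\sigma_{\mathbf p}^2=M_4/M_2-(M_3/M_2)^2$. Equations (6) and (7) yield the other two sum rules,

$$
\begin{aligned}
\bar\omega_{\mathbf p}&=\frac1{\langle D\rangle}\sum_iw_i\langle i|B_{\mathbf p}^\dagger(E_i-H_0)B_{\mathbf p}|i\rangle,\\
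\sigma_{\mathbf p}^2&=\frac1{\langle D\rangle}\sum_iw_i\,\big\|(E_i-\bar\omega_{\mathbf p}-H_0)B_{\mathbf p}|i\rangle\big\|^2 .
\end{aligned}
\tag{9}
$$

Only $H_0$ appears here. The impurity does interact with the remaining atoms after the removal, and it may bind one of them. These processes change the line shape, but they leave its centroid and variance unchanged.

### B. Thermodynamic Bound on the Centroid

Consider first a ground state with $N$ medium atoms. Its energy is $E_{\rm FG}(N)+E_{\rm P}$, where $E_{\rm FG}$ refers to the ideal gas and $E_{\rm P}$ is the impurity energy, whether of polaronic or molecular character. On states with $N-1$ atoms, $H_0\ge E_{\rm FG}(N-1)=E_{\rm FG}(N)-E_{\rm F}$. Equation (9) then gives

$$
\bar\omega_{\mathbf p}\le E_{\rm F}+E_{\rm P}\qquad(T=0).
\tag{10}
$$

For $N=1$ and $\mathbf p=0$ this is an equality.

At any $T>0$ the corresponding statement is

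$$
\boxed{\;\bar\omega_{\mathbf p}\le\omega_*\equiv\mu+F+T\ln\!\left[1-T\frac{F''}{(F')^2}\right].\;}
\tag{11}
$$

The primes denote derivatives with respect to $U$ at fixed $T$ and $\mu$. We show below that they may also be taken with respect to $1/a$ in 3D and $\ln a_{\rm 2D}$ in 2D.

To derive Eq. (11), let $|\alpha\rangle$ be the eigenstates of $H_0$, and set $\mathcal E^0_\alpha=E^0_\alpha-\mu N_\alpha$. The numbers $w_i|\langle\alpha|B_{\mathbf p}|i\rangle|^2/\langle D\rangle$ form a probability distribution. By Eq. (9), the mean of $\mathcal E_i-\mathcal E_\alpha^0$ in this distribution is $\bar\omega_{\mathbf p}-\mu$. Jensen's inequality therefore gives

$$
Z\langle D\rangle\,e^{\beta(\bar\omega_{\mathbf p}-\mu)/2}\le\sum_{i,\alpha}|\langle\alpha|B_{\mathbf p}|i\rangle|^2e^{-\beta(\mathcal E_i+\mathcal E^0_\alpha)/2}={\rm Tr}\big[B_{\mathbf p}RB_{\mathbf p}^\dagger R_0\big],
\tag{12}
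$$

where $R=e^{-\beta(H-\mu N)/2}$ and $R_0=e^{-\beta(H_0-\mu N)/2}$. The Cauchy–Schwarz inequality for traces, together with $B_{\mathbf p}^\dagger B_{\mathbf p}=D$, leads to

$$
\Big({\rm Tr}\big[B_{\mathbf p}RB_{\mathbf p}^\dagger R_0\big]\Big)^2\le Z_0\,{\rm Tr}[DRDR].
\tag{13}
$$

By convexity of the exponential, the last trace satisfies

$$
\sum_{i,j}|D_{ij}|^2e^{-\beta(\mathcal E_i+\mathcal E_j)/2}\le\sum_{i,j}|D_{ij}|^2\int_0^1ds\,e^{-\beta[s\mathcal E_i+(1-s)\mathcal E_j]}=T^2Z''.
\tag{14}
$$

The equality is the Duhamel formula for the second derivative of $Z$. Since $Z\langle D\rangle=-TZ'$, Eqs. (12)–(14) combine into

$$
e^{\beta(\bar\omega_{\mathbf p}-\mu)}\le\frac{Z_0Z''}{(Z')^2}.
\tag{15}
$$

Substituting $Z=Z_0e^{-\beta F}$ yields Eq. (11).

It remains to change the variable from $U$ to $v=1/U$. The chain rule gives

$$
-\frac{\partial_U^2F}{(\partial_UF)^2}=-\frac{\partial_v^2F}{(\partial_vF)^2}+\frac{2}{U\langle D\rangle}.
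\tag{16}
$$

For $U<0$ the last term is negative, so Eq. (11) also holds with derivatives in $v$. The ratio $F''/(F')^2$ is invariant under affine changes of variable. By Eq. (2), we may thus use $1/a$ or $\ln a_{\rm 2D}$, and the cutoff no longer appears explicitly.

We remark that the general correlation inequalities for equilibrium states [25], applied to $B_{\mathbf p}$, give $\bar\omega_{\mathbf p}\le\mu+T\ln[(1-\langle D\rangle)/\langle D\rangle]$. That bound diverges in the zero-range limit, where $\langle D\rangle\to0$. The gain in Eq. (11) comes from comparing the final state with the ideal gas, as Eq. (6) permits.

### C. Weight of the Side Peak

A bound on the centroid implies a minimum intensity at low energy. For any $\Omega>\omega_*$,

$$
\int_{-\infty}^{\Omega}d\omega\,(\Omega-\omega)(\omega-\epsilon_{\mathbf p})^2A^<(\mathbf p,\omega)\ge M_2(\Omega-\omega_*),
\tag{17}
$$

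because extending the integral beyond $\Omega$ can only decrease it. Whenever $\omega_*<0$, we may take $\Omega=0$. Thermodynamics alone then guarantees a definite intensity below the medium band, where an ideal gas has none.

Whether this intensity forms a peak is decided by the variance. Let $W$ be the integral of $A^<$ over $|\omega-\bar\omega_{\mathbf p}|\le t\sigma_{\mathbf p}$, with $t>1$ and $t\sigma_{\mathbf p}<|\bar\omega_{\mathbf p}-\epsilon_{\mathbf p}|$. Chebyshev's inequality for the backaction weight gives

$$
\frac{(1-t^{-2})M_2}{(|\bar\omega_{\mathbf p}-\epsilon_{\mathbf p}|+t\sigma_{\mathbf p})^2}\le W\le\frac{M_2}{(|\bar\omega_{\mathbf p}-\epsilon_{\mathbf p}|-t\sigma_{\mathbf p})^2}.
\tag{18}
$$

For $U<0$, a peak can also be inferred from the static momentum distribution $n_{\mathbf p}=M_0(\mathbf p)$. The two-body binding energy $E_{\rm b}>0$ is fixed by

$$
\frac1{N_s}\sum_{\mathbf p}\frac1{y_{\mathbf p}}=-\frac1U,\qquad y_{\mathbf p}=\epsilon_{\mathbf p}+\epsilon^\downarrow_{\mathbf p}+E_{\rm b}.
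\tag{19}
$$

An isolated molecule at rest produces a line at $\omega=\epsilon_{\mathbf p}-y_{\mathbf p}$. We exclude an arbitrary set $S$ of $|S|$ momenta, for example the Fermi sphere, and measure the spread around this line by

$$
Y=\sum_{\mathbf p\notin S}\int d\omega\,\frac{(\omega-\epsilon_{\mathbf p}+y_{\mathbf p})^2}{y_{\mathbf p}}A^<
=\sum_{\mathbf p\notin S}\Big[\frac{M_2}{y_{\mathbf p}}+2M_1(\mathbf p)+y_{\mathbf p}n_{\mathbf p}\Big].
\tag{20}
$$

Equation (5) gives $M_1=U\langle c_{\mathbf p}^\dagger B_{\mathbf p}\rangle/\sqrt{N_s}$. With Eqs. (8) and (19), the sum over all momenta is

$$
\sum_{\mathbf p}M_1=U\langle D\rangle=-M_2\sum_{\mathbf p}\frac1{y_{\mathbf p}}\le-M_2\sum_{\mathbf p\notin S}\frac1{y_{\mathbf p}}.
$$

The excluded part is $\sum_{\mathbf p\in S}M_1=U\langle c_S^\dagger c_{\mathbf X}\rangle$, where $c_S=N_s^{-1/2}\sum_{\mathbf p\in S}e^{i\mathbf p\cdot\mathbf X}c_{\mathbf p}$. For each $\mathbf X$, the operator $c_S$ annihilates a single fermionic orbital and has norm $\sqrt{|S|/N_s}$. By the Cauchy–Schwarz inequality, the excluded part is at most $\sqrt{|S|M_2}$ in magnitude. Hence

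$$
Y\le\sum_{\mathbf p\notin S}y_{\mathbf p}\Big(n_{\mathbf p}-\frac{M_2}{y_{\mathbf p}^2}\Big)+2\sqrt{|S|M_2}.
\tag{21}
$$

Since $y_{\mathbf p}\ge E_{\rm b}$, at most $Y/(\delta^2E_{\rm b})$ of the atoms outside $S$ lie farther than $\delta\,y_{\mathbf p}$ from the molecular line. This holds at any temperature.

### D. Spectral Response of the Medium

We now take the continuum limit with equal masses, $m_\uparrow=m_\downarrow=m$, as in Ref. [10]. The medium has density $n$ and Fermi momentum $p_{\rm F}$. The factor $e^{-i\mathbf p\cdot\mathbf X}$ in $B_{\mathbf p}$ shifts $\mathbf P$ by $-\mathbf p$. For an inversion-symmetric state, Eq. (9) therefore implies

$$
\bar\omega_{\mathbf p}=\bar\omega_0-\frac{p^2}{2m}.
\tag{22}
$$

The centroid disperses like an inverted free band at every coupling and momentum.

#### 1. Three-Dimensional Case

With $\partial F/\partial a^{-1}=-C/(4\pi m)$, Eq. (11) becomes

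$$
\bar\omega_{\mathbf p}\le\mu+F+T\ln\!\Big[1+\frac{4\pi mT}{C^2}\frac{\partial C}{\partial a^{-1}}\Big]-\frac{p^2}{2m}.
\tag{23}
$$

The centroid can also be expressed through static quantities. When a medium atom is at a small distance $r$ from the impurity, the wave function behaves as $(1/r-1/a)\chi$, and $B_0|i\rangle$ is proportional to the regular part $\chi$. Werner and Castin [16] showed that the derivative of an eigenenergy with respect to the effective range is

$$
\frac{\partial E}{\partial r_{\rm e}}=\frac{C}{8\pi}\langle E-\mathcal H\rangle_\chi .
$$

Here $\mathcal H$ is the kinetic energy of the other atoms plus $P^2/4m$ for the close pair. Since $H_0=\mathcal H+P^2/4m$ on $\chi$, we find

$$
\bar\omega_0=\frac{8\pi}{C}\frac{\partial F}{\partial r_{\rm e}}-\frac{\langle P^2\rangle}{4m},
\tag{24}
$$

where $\langle P^2\rangle$ is the mean-square total momentum of close pairs.

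At zero temperature, any trial state turns Eq. (10) into an explicit criterion. We use a pair on top of $N-1$ atoms, $\sum_{k>p_{\rm F}}\varphi_{\mathbf k}c^\dagger_{\mathbf k}|{\rm FS}_{N-1};-\mathbf k\rangle$, where the last label is the impurity momentum [6]. Its energy is $E_{\rm FG}(N-1)+E_{\rm M}$ plus a negative Hartree term, with

$$
\frac1{N_s}\sum_{k>p_{\rm F}}\frac1{2\epsilon_{\mathbf k}-E_{\rm M}}=-\frac1U.
\tag{25}
$$

Thus $\bar\omega_0\le E_{\rm M}$. Writing $E_{\rm M}=-\kappa^2/m$ and evaluating the sum, we obtain

$$
\bar\omega_0\le-\frac{\kappa^2}{m},\qquad \frac1a=\frac2\pi\Big(p_{\rm F}+\kappa\arctan\frac{\kappa}{p_{\rm F}}\Big).
\tag{26}
$$

A solution $\kappa>0$ exists precisely for $(p_{\rm F}a)^{-1}>2/\pi$. In this entire region the exact centroid lies below the medium band. At $(p_{\rm F}a)^{-1}=1$ the bound is $-1.36E_{\rm F}$, compatible with the peak near $-3E_{\rm F}$ found at finite temperature in Ref. [10]. At strong coupling it approaches $-E_{\rm b}+8\pi na/m$, with $E_{\rm b}=1/(ma^2)$.

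These relations also make the proposed probe quantitative. A first-order transition is a kink in $E_{\rm P}(1/a)$, so by Eq. (8) it produces a jump of $M_2$ at every momentum. Moreover, the ratio

$$
\eta=\frac{\bar\omega_0-E_{\rm P}}{E_{\rm F}}\le1
\tag{27}
$$

compares the centroid with its exact upper limit.

For orientation, we evaluate Eq. (9) at zero range with the two simplest approximate states. Acting on Chevy's polaron [4], $B_0$ leaves a hole at $\mathbf q$ and an impurity with momentum $\mathbf q$. Their kinetic energies cancel, and $\eta=0$. Acting on the pair state above, it leaves an undisturbed sea and an impurity at rest, and $\eta=1$. Further dressing will modify these two values, but not the inequality.

The classical regime provides a check of Eq. (23). To first order in $z=e^{\beta\mu}$, the Beth–Uhlenbeck formula [26] reads

$$
Z/Z_0=1+\sqrt2\,z\,e^{\zeta^2}(1+{\rm erf}\,\zeta),\qquad \zeta=\frac1{a\sqrt{mT}}.
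$$

At unitarity this gives $\omega_*=T\ln(\pi/2^{3/2})\simeq0.1\,T$. Close pairs there have mean relative energy $T/2$ and $\langle P^2\rangle/4m=3T/2$, so $\bar\omega_0=-T$. For $\zeta\gg1$ it gives $\omega_*=-E_{\rm b}-\frac32T\ln2$, while $\bar\omega_0=-E_{\rm b}-\frac32T$. The bound holds in both cases and is asymptotically sharp in the molecular limit.

Regarding the width, the short-distance analysis of Ref. [27] shows that $\chi\propto r_3^{s-1}$ when a third atom comes within a small distance $r_3$ of the pair, with $s\simeq1.7727$. Because $s>3/2$, the function $H_0\chi\propto r_3^{s-3}$ is square integrable, and $\sigma_{\mathbf p}$ is finite at zero range.

The ETMA does not share this property. Its occupied self-energy is a convolution of the occupied $T$-matrix with the spectrum of the dressed impurity. That spectrum falls off as $\omega^{-5/2}$, since ${\rm Im}\,\Sigma_\downarrow\propto n/\sqrt\omega$. The ETMA variance therefore diverges, because the approximation omits the exchange hole left by the removed atom.

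Finally, in Eq. (21) we have $M_2/y_{\mathbf p}^2=C/[V(p^2+a^{-2})^2]$. For $C=8\pi/a$ this is the momentum distribution of a free molecule. If $S$ is the Fermi sphere, the last term of Eq. (21) is then $2E_{\rm b}\sqrt{8\pi na^3}$. At low density, a molecule-like $n_{\mathbf p}$ thus forces the exact spectrum onto the molecular line.

#### 2. Two-Dimensional Case

In 2D, Eq. (8) gives $M_2=(2\pi/mV)\,\partial F/\partial\ln a_{\rm 2D}$, and Eq. (11) holds with derivatives in $\ln a_{\rm 2D}$. We define $a_{\rm 2D}$ by $E_{\rm b}=1/(ma_{\rm 2D}^2)$. Subtracting Eq. (19) from Eq. (25) gives $p_{\rm F}^2/m-E_{\rm M}=E_{\rm b}$, the known energy of the bare pair [28]. At $T=0$ we obtain

$$
\bar\omega_{\mathbf p}\le2E_{\rm F}-E_{\rm b}-\frac{p^2}{2m}.
\tag{28}
$$

The centroid at $\mathbf p=0$ must therefore lie below the band for $\ln(p_{\rm F}a_{\rm 2D})<0$.

#### 3. One-Dimensional Case

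In 1D the three moments can be evaluated exactly. We work in the continuum on a ring of length $L$, and set $m=1$ and $\gamma=g/2$. McGuire's eigenstates [29] have a determinant form [30]. They are labeled by a real number $\lambda$ and by $N+1$ roots of

$$
e^{ik_lL}=\frac{k_l-\lambda+i\gamma}{k_l-\lambda-i\gamma}.
\tag{29}
$$

The total momentum is $Q=\sum_lk_l$ and the energy is $E=\sum_lk_l^2/2$.

Let $z_j=x_j-X\in[0,L]$ be the positions of the medium atoms relative to the impurity, and let $\phi(z)$ be the row with entries $(k_l-\lambda-i\gamma)e^{ik_lz}$. We write $\Delta[h_1,\dots,h_r]$ for the $(N+1)\times(N+1)$ determinant with first rows $h_1,\dots,h_r$ and remaining rows $\phi(z_j)$. Then $\Psi=e^{iQX}\Delta[1]$.

The interaction term of Eq. (5) sets one $z_j$ to zero. With $u_l=k_l-p$, it maps $\Psi$, up to a sign, to

$$
\Phi=g\sqrt{N/L}\;e^{i(Q-p)X}\Delta[1,u].
\tag{30}
$$

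By Eq. (29), the rows $\phi(0)$, $\phi(L)$ and $\phi'(0)-\phi'(L)$ are linear combinations of $1$ and $u$. Hence $\Phi$ vanishes at contact and has a continuous derivative there. This gives $H\Phi=H_0\Phi$, as in Eq. (6).

We expand $\Delta[1,u]$ along its first two rows. In the term that uses columns $l$ and $l'$, the impurity has momentum $k_l+k_{l'}-p$, and $E-\epsilon_p-H_0$ takes the value $-u_lu_{l'}$. Consequently,

$$
(E-\epsilon_p-H)\Phi=-g\sqrt{N/L}\;e^{i(Q-p)X}\Delta[u,u^2].
\tag{31}
$$

The overlaps follow from the Gram matrix, which Eq. (29) reduces to

$$
\begin{aligned}
G_{ll'}&=\int_0^Ldz\,(k_l-\lambda+i\gamma)e^{-ik_lz}\phi_{l'}(z)=d_l\delta_{ll'}-g,\\
d_l&=L[(k_l-\lambda)^2+\gamma^2]+g.
\end{aligned}
\tag{32}
$$

By the Cauchy–Binet formula, the overlap of $\Delta[h_1,\dots,h_r]$ with $\Delta[h'_1,\dots,h'_r]$ is

$$
(N+1-r)!\,\det G\,\det\big(h_a\cdot G^{-1}h'_b\big).
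$$

If two roots are complex conjugates, all overlaps acquire a common sign, which cancels upon normalization. Inverting $G$ gives

$$
J_{ab}\equiv u^a\cdot G^{-1}u^b=I_{a+b}+\frac{gI_aI_b}{1-gI_0},\qquad I_a=\sum_l\frac{u_l^a}{d_l}.
\tag{33}
$$

The moments $M_2$, $M_3$ and $M_4$ are thus $g^2/(LJ_{00})$ times $J_{00}J_{11}-J_{01}^2$, $J_{02}J_{11}-J_{01}J_{12}$ and $J_{11}J_{22}-J_{12}^2$, respectively. Explicitly,

$$
\begin{aligned}
M_2&=\frac{g^2}{LI_0}\,(I_0I_2-I_1^2),\qquad
M_3=\frac{g^2}{LI_0}\,(I_2^2-I_1I_3),\\
M_4&=\frac{g^2}{LI_0}\Big[I_2I_4-I_3^2-g\det(I_{a+b})_{a,b=0}^{2}\Big].
\end{aligned}
\tag{34}
$$

These expressions hold for each eigenstate, at any momentum and for either sign of $g$.

For odd $N$ the ground state has $\lambda=Q=0$, and its real roots fill $[-p_{\rm F},p_{\rm F}]$ [29]. For $g<0$ there are also two roots exponentially close to $\pm i\gamma$, for which $d_l\to g$. At $p=0$ we have $I_1=I_3=0$. For $L\to\infty$ and either sign of $g$,

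$$
I_0=\frac{\theta}{\pi\gamma},\qquad I_2=n-\gamma^2I_0,\qquad I_4=\frac{p_{\rm F}^3}{3\pi}-\gamma^2I_2,
\tag{35}
$$

where $\theta=\pi/2-\arctan(\gamma/p_{\rm F})$. Equation (34) gives $\bar\omega_0=I_2/I_0$ and $\sigma_0^2=(1-gI_0)(I_0I_4-I_2^2)/I_0^2$. We arrive at

$$
\begin{aligned}
LM_2&=4\gamma^2\Big(n-\frac{\gamma\theta}{\pi}\Big),\qquad
\bar\omega_0=\frac{\gamma p_{\rm F}}{\theta}-\gamma^2,\\
\sigma_0^2&=\Big(1-\frac{2\theta}{\pi}\Big)\frac{\gamma p_{\rm F}}{\theta}\Big(\frac{p_{\rm F}^2}{3}-\bar\omega_0\Big).
\end{aligned}
\tag{36}
$$

At weak coupling, $\bar\omega_0\simeq gn$ and $\sigma_0^2\simeq g^2n^2/3$, so the centroid follows the mean-field polaron energy. At strong attraction, where $E_{\rm b}=\gamma^2$, we find instead

$$
\bar\omega_0\simeq-E_{\rm b}-n|\gamma|,\qquad\sigma_0^2\simeq n|\gamma|^3.
\tag{37}
$$

The relative width then vanishes as $\sqrt{n/|\gamma|}$. Choosing $t=(|\gamma|/n)^{1/4}$ in Eq. (18) proves that the exact medium spectrum has a side peak at $-E_{\rm b}$ with weight $W\simeq4/(|\gamma|L)$. This is the zero-momentum occupation of one free molecule.

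## III. Conclusions

We have derived exact relations for the backaction of dilute Fermi polarons on the spectral function of their medium. The second moment of the photoemission spectrum is fixed by the contact at every momentum. The centroid and variance of the backaction weight are unaffected by final-state interactions, and the centroid obeys the thermodynamic bound (11) at all temperatures. The displacement of weight below the medium band at strong attraction, previously obtained from ladder diagrams, is therefore a property of the exact theory. It has explicit sufficient conditions in 3D and 2D. In 1D the centroid and width are known in closed form, and the molecular peak follows from them.

Our results have two limitations. First, they concern the leading order in the impurity concentration and do not include induced interactions between polarons. Second, in 3D and 2D we have not shown unconditionally that the displaced weight forms a narrow peak. That step needs the variance in Eq. (9) or the momentum distribution in Eq. (21) as input.

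Both inputs are static quantities, so Monte Carlo methods could supply them without analytic continuation. A calculation of the ratio $\eta$ across the transition would show how much of its jump survives dressing. It would also be interesting to apply Eq. (11) to mass-imbalanced mixtures, where it remains valid even if trimers are formed.

## References

1. L. D. Landau and S. I. Pekar, Zh. Eksp. Teor. Fiz. **18**, 419 (1948).
2. P. Massignan, M. Zaccanti, and G. M. Bruun, Rep. Prog. Phys. **77**, 034401 (2014).
3. A. Schirotzek, C.-H. Wu, A. Sommer, and M. W. Zwierlein, Phys. Rev. Lett. **102**, 230402 (2009).
4. F. Chevy, Phys. Rev. A **74**, 063628 (2006).
5. N. Prokof'ev and B. Svistunov, Phys. Rev. B **77**, 020408(R) (2008).
6. M. Punk, P. T. Dumitrescu, and W. Zwerger, Phys. Rev. A **80**, 053605 (2009).
7. G. Ness *et al.*, Phys. Rev. X **10**, 041019 (2020).
8. H. Hu and X.-J. Liu, arXiv:2311.11554.
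9. E. Ramos Rodríguez, E. Dizer, X. Chen, and R. Schmidt, arXiv:2608.30539.
10. H. Tajima, J. Takahashi, S. I. Mistakidis, E. Nakano, and K. Iida, Atoms **9**, 18 (2021); arXiv:2101.07643.
11. M. Veillette *et al.*, Phys. Rev. A **78**, 033614 (2008).
12. P. Massignan, G. M. Bruun, and H. T. C. Stoof, Phys. Rev. A **78**, 031602(R) (2008).
13. C. H. Johansen, B. Frank, and J. Lang, arXiv:2311.03953.
14. S. Tan, Ann. Phys. **323**, 2952 (2008); **323**, 2971 (2008).
15. E. Braaten and L. Platter, Phys. Rev. Lett. **100**, 205301 (2008).
16. F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).
17. R. Haussmann, M. Punk, and W. Zwerger, Phys. Rev. A **80**, 063612 (2009).
18. W. Schneider and M. Randeria, Phys. Rev. A **81**, 021601(R) (2010).
19. Y. Nishida, Phys. Rev. A **85**, 053643 (2012).
20. A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967).
21. D. S. Koltun, Phys. Rev. Lett. **28**, 182 (1972).
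22. R. Weiss, I. Korover, E. Piasetzky, O. Hen, and N. Barnea, Phys. Lett. B **791**, 242 (2019).
23. W. E. Liu, Z.-Y. Shi, J. Levinsen, and M. M. Parish, Phys. Rev. Lett. **125**, 065301 (2020).
24. J. T. Stewart, J. P. Gaebler, and D. S. Jin, Nature **454**, 744 (2008).
25. G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976); M. Fannes and A. Verbeure, Commun. Math. Phys. **55**, 125 (1977).
26. E. Beth and G. E. Uhlenbeck, Physica **4**, 915 (1937).
27. F. Werner and X. Leyronas, arXiv:2211.09765.
28. S. Zöllner, G. M. Bruun, and C. J. Pethick, Phys. Rev. A **83**, 021603(R) (2011).
29. J. B. McGuire, J. Math. Phys. **6**, 432 (1965); **7**, 123 (1966).
30. D. M. Edwards, Prog. Theor. Phys. Suppl. **101**, 453 (1990); O. Gamayun, A. G. Pronko, and M. B. Zvonarev, New J. Phys. **18**, 045005 (2016).
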